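\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\calC{\mathcal C}
\def\calT{\mathcal T}
\def\PP{\mathrm P}
\def\Mod{\mathrm{Mod}}
\def\ML{\mathcal{ML}}
\def\PML{\mathcal{PML}}
\def\Cone{\mathrm{Cone}}
\def\d{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{The FKB invariant of a random closed 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frohman and Kania-Bartoszynska studied the Turaev--Viro state sum when $q$ is not a root of unity. For cusped manifolds their series gives the 3D-index, but for closed manifolds the sum diverges. Using the blob homology of Bar-Natan's surfaces, we extend their series to a topological invariant of a random closed 3-manifold, and of every closed hyperbolic surface bundle. For a random Heegaard splitting of genus $g$ the invariant converges to the reciprocal of $\sum_{k\geq1}[k]^{2-2g}$. In particular it detects the Heegaard genus.
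\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

The Turaev--Viro invariant~\cite{TV} of a triangulated 3-manifold is a finite sum of products of quantum $6j$-symbols, evaluated at a root of unity. For other values of $q$ the sum is infinite. Frohman and Kania-Bartoszynska~\cite{FK} (FKB for short) rewrote it as a sum over the surfaces carried by the spine of an ideal triangulation, and studied its convergence. For a 1-efficient triangulation of a cusped manifold it diverges linearly. Garoufalidis and van der Veen~\cite{GV} showed that the rate of divergence is the 3D-index of Dimofte, Gaiotto and Gukov~\cite{DGG}.

This leaves out closed manifolds, for which the state sum was first written. There the sum contains, for every $n$, a term of order $q^{-n}$ coming from $n$ parallel spheres around a vertex. Gang and Yonekura~\cite{GY} proposed to define a closed 3D-index by a Dehn filling formula. Celoria, Hodgson and Rubinstein~\cite{CHR} proved that formula for suitable fillings that leave a cusp. They also gave numerical evidence in the closed case, where they point out that a definition is lacking.

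Surfaces also generate the skein module that Asaeda and Frohman~\cite{AF} built from the relations of Bar-Natan~\cite{BN}. Hogancamp, Rose and Wedrich~\cite{HRW} constructed a derived version of this theory for surfaces with boundary, as part of a categorified Turaev--Viro theory, and conjectured that it extends to 3-manifolds. The blob complex $Z(M)$ of Morrison and Walker~\cite{MW} is a natural candidate for such an extension. Its homology $H_{k,j}(M)$ has a homological degree $k$ and an internal degree $j$. We say that \emph{the FKB invariant of $M$ exists} if the part with $j\leq d$ is finite dimensional for every $d$, and then we set
\be
\label{eq.IM}
I_M(q)=\sum_{k,j}(-1)^k\dim H_{k,j}(M)\,(-q^{1/2})^j .
\ee
Proposition~\ref{prop.TV} below justifies the name. The series is a topological invariant by construction, and the problem is whether it exists.

Let $H$ be a handlebody whose boundary $\Sigma$ has genus $g\geq2$. For $f$ in the mapping class group $\Mod(\Sigma)$, let $M_f$ be the union of $H$ and its mirror image, glued by $f$. Following Dunfield and Thurston~\cite{DT}, a random 3-manifold is $M_{w_n}$, where $w_n$ is the $n$-th step of the simple random walk for a finite symmetric generating set of $\Mod(\Sigma)$. Put
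\[
\zeta_g(q)=\sum_{k=1}^\infty [k]^{2-2g}\in 1+q\BZ[[q]],
\qquad
[k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}} .
\]
This is the Yang--Mills measure of the empty skein on $\Sigma$, in the sense of~\cite{BFK}.

\begin{theorem}
\label{thm.random}
For every $g\geq2$ and every $d$, with probability tending to $1$ as $n\to\infty$, the FKB invariant of $M_{w_n}$ exists and
\[
I_{M_{w_n}}(q)\equiv \frac{1}{\zeta_g(q)} \pmod{q^d}.
\]
\end{theorem}

We have $1/\zeta_g=1-q^{g-1}+O(q^g)$. With probability tending to $1$ the manifold $M_{w_n}$ is hyperbolic of Heegaard genus $g$~\cite{Mah,ST}. So the first nonconstant term of the invariant gives the Heegaard genus of a random 3-manifold. In genus two,
\[
\frac{1}{\zeta_2(q)}=1-q+2q^2-5q^3+13q^4-33q^5+\dots
\]
By contrast, at a fixed root of unity of prime order the quantum invariants of a random 3-manifold have a nondegenerate limiting distribution~\cite{DW}.

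Theorem~\ref{thm.random} follows from a deterministic statement. Fix a nonseparating curve $y_0\subset\Sigma$. The two conditions on laminations below are recalled in Section~\ref{sub.lam}.

\begin{theorem}
\label{thm.main}
Let $f_n\in\Mod(\Sigma)$. Suppose that $f_ny_0\to\lambda$ and $f_n^{-1}y_0\to\mu$ in $\PML(\Sigma)$, where $\lambda$ and $\mu$ are recurrent and lie in the Masur domain of $H$. Then the FKB invariant of $M_{f_n}$ exists for all large $n$, it lies in $\BZ[[q^{1/2}]]$, and coefficientwise
\[
\lim_{n\to\infty}I_{M_{f_n}}(q)=\frac1{\zeta_g(q)} .
\]
\end{theorem}

This applies, for example, to the powers of a pseudo-Anosov map whose two laminations lie in the Masur domain. These are the high distance splittings of Hempel~\cite{He}. The same estimates handle fibered manifolds with no genericity assumption.

\begin{theorem}
\label{thm.bundle}
The FKB invariant exists for the mapping torus of every pseudo-Anosov map of $\Sigma$.
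\end{theorem}

By Agol's theorem~\cite{Ag}, every closed hyperbolic 3-manifold has a finite cover of this kind. The next proposition relates~\eqref{eq.IM} to the state sum of~\cite{FK,GV}.

\begin{proposition}
\label{prop.TV}
Let $\calT$ be an ideal triangulation of a compact oriented 3-manifold $M$. Suppose that for every $d$ the dual spine carries only finitely many surfaces with $-\chi\leq d$. Then $I_M(q)$ exists and equals the Turaev--Viro sum over all admissible colorings of $\calT$.
\end{proposition}

The hypothesis holds, for instance, when every edge has valence at least $7$.

Our proofs avoid the vertex spheres by never triangulating the closed manifold. We cut along $\Sigma$ and expand both sides in a basis of geodesic multicurves, with Jones--Wenzl projectors placed across their thin bands. A Gauss--Bonnet argument shows that moving from one multicurve to another costs a power of $q$ proportional to their distance. For a generic gluing this cost outweighs the negative powers of $q$ contributed by meridian discs.

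We expect $I_M$ to exist for every closed hyperbolic 3-manifold, and to agree with the Gang--Yonekura sum for suitable surgery presentations. Neither statement is proved here.

\section{A review of blob homology and of laminations}
\label{sec.review}

\subsection{The blob complex}
\label{sub.blob}

We work over $\BQ$. For a complex $V$ with an internal grading, put
\[
\PP(V)=\sum_{k,j}\dim H_{k,j}(V)\,t^j .
\]
Inequalities between such series are coefficientwise. Let $\d(V)$ be the lowest exponent of $\PP(V)$. We call $V$ \emph{locally finite} if $\PP(V)$ is a Laurent series with finite coefficients. In that case we define $I(V)$ as in~\eqref{eq.IM}. For a series in $t$ or in $q^{1/2}$, we also write $\d$ for the lowest exponent of that variable. The word degree always refers to the internal degree.

Consider properly embedded unoriented surfaces $S$ with dots in a compact oriented 3-manifold $W$. The degree of $S$ is $-\chi(S)+2\#\{\text{dots}\}$, with the usual correction at corners that makes it additive under gluing. Bar-Natan's local relations are homogeneous: a sphere is $0$, a dotted sphere is $1$, two dots on a sheet are $0$, and a neck is the sum of the two ways to cut it and dot one side.

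For a closed curve $b\subset\partial W$, possibly disconnected or empty, let $Z(W;b)$ be the blob complex~\cite{MW} of these fields and relations, with boundary condition $b$. It is functorial under homeomorphisms. Beyond that, we use only the following properties, which are the disjoint union, contractibility and gluing theorems of~\cite{MW}.

\begin{itemize}
\item[(B1)] $Z$ takes disjoint unions to tensor products.
\item[(B2)] For a ball, $Z$ is quasi-isomorphic to the skein module. This has a basis consisting of discs bounded by the components of $b$, each with at most one dot~\cite{AF,BN}.
\item[(B3)] A compact surface $Y$ with finitely many marked boundary points has an $A_\infty$-category $\calC(Y)$. Its objects are curves in $Y$ ending at the marked points, and its morphisms are the blob complexes of $Y\times[0,1]$. If $Y\subset\partial W$, then $Z(W;-)$ is a module over $\calC(Y)$. If two manifolds with modules $\Phi$ and $\Psi$ are glued along $Y$, then the blob complex of the union is the derived tensor product
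\[
\langle\Phi,\Psi\rangle=\Phi\otimes_{\calC(Y)}\Psi .
\]
\end{itemize}

We replace $A_\infty$-categories and modules by equivalent dg ones, and compute $\langle\Phi,\Psi\rangle$ by the bar complex. Reflection of $[0,1]$ identifies left and right modules. Isotopic curves are equivalent objects. A curve with a trivial circle is equivalent to two copies of the curve without it, shifted by $t^{\pm1}$.

\subsection{The building blocks}
\label{sub.blocks}

By (B2), the category of a disc is Bar-Natan's category. Let $e_1,\dots,e_{n-1}$ be the Temperley--Lieb generators on $n$ strands, and let $T_i$ be the two-term complex $t\,e_i\to1$ given by a saddle. Let $P_n$ be the increasing union over $m$ of the complexes $(T_1\cdots T_{n-1})^m$. This is Rozansky's model~\cite{Ro} of the projector of Cooper and Krushkal~\cite{CK}. It has the following properties.

\begin{itemize}
\item[(P1)] Its terms are words in the $e_i$. A word of length $r$ is shifted by $t^r$, and differs from the identity by $r$ saddles. The empty word occurs once and forms a subcomplex.
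\item[(P2)] It becomes contractible when two adjacent strands on one side are capped off. Hence it absorbs a copy of $P_k$ placed on $k$ adjacent strands.
\item[(P3)] It is homotopy equivalent to a complex with finitely many terms below any given degree. Its Euler characteristic is the Jones--Wenzl idempotent.
\end{itemize}

A \emph{boxed curve} $L$ is a curve in a surface, together with disjoint discs (the boxes) in each of which $n$ parallel strands are replaced by $P_n$. Inserting a box is a tensor product over the category of a disc. So $Z(W;L)$ is defined, and insertion commutes with gluing away from the boxes. A \emph{term} of $L$ is the curve obtained by choosing a word in each box.

\begin{lemma}
\label{lem.ball}
Let $L$ be a boxed curve with $c$ circles on the boundary of a ball $B$. Then $Z(B;L)$ is locally finite, $\d(Z(B;L))\geq-c$, and $I(Z(B;L))$ is the Kauffman bracket of $L$. If no circle passes twice through the same box, then the coefficient of $t^{-c}$ in $\PP(Z(B;L))$ is $1$.
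\end{lemma}

\begin{proof}
A term obtained by $r\geq1$ saddles is shifted by $t^r$ and has at most $c+r$ circles. It has at most $c+r-2$ circles if the first saddle merges two. The rest follows from (B2) and (P3).
\end{proof}

\subsection{Laminations}
\label{sub.lam}

We refer to~\cite{PH} for measured laminations and train tracks. A \emph{multicurve} is an isotopy class of disjoint essential circles in $\Sigma$. Parallel circles and the empty set are allowed. We write $i$ for intersection number, and $\ell_\s$ for length in a hyperbolic metric $\s$. Convergence of measured laminations is projective. On $\ML(\Sigma)$ we use the continuous metric
\[
d_\s(a,b)=\sup_{y\in\ML(\Sigma)\setminus0}\frac{|i(a,y)-i(b,y)|}{\ell_\s(y)},
\qquad \|a\|_\s=d_\s(a,\emptyset).
\]
Different choices of $\s$ give bi-Lipschitz metrics, and a bounded set contains finitely many multicurves.

We include minimal and filling in the meaning of \emph{uniquely ergodic}. For such a $\lambda$, the equation $i(\lambda,\xi)=0$ forces $\xi$ to be a multiple of $\lambda$. It follows that if $f_ny_0\to\lambda$, then $f_ny\to\lambda$ and $\ell_\s(f_ny)\to\infty$ for every curve $y$.

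We call $\lambda$ \emph{recurrent} if it is uniquely ergodic, and there are a different uniquely ergodic $\lambda^*\in\PML(\Sigma)$ and mapping classes $h_k$ with
\[
h_k^{-1}\lambda\to\lambda,\qquad h_k^{-1}\lambda^*\to\lambda^*,\qquad \ell_\s(h_k^{-1}\lambda^*)\to\infty .
\]
The laminations of a pseudo-Anosov map are recurrent. Since mapping classes preserve $i$, the definition implies
\be
\label{eq.rec}
\ell_{h_k\s}(\lambda)\to0,\qquad h_k^{-1}a\to\lambda^*\ \text{ for every multicurve }a\neq\emptyset .
\ee

A \emph{meridian} is an essential circle in $\Sigma$ that bounds a disc in $H$. The \emph{Masur domain}~\cite{Mas} consists of the laminations that have positive intersection with every projective limit of meridians. It is open. If $\lambda$ lies in it, then $i(\lambda,y)\geq c\,\ell_\s(y)$ for some $c>0$ and all meridians $y$.

\section{Proofs}
\label{sec.proofs}

\subsection{Gaussian elimination}
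\label{sub.gauss}

Let $a_0,a_1,\dots$ be a finite or infinite list of objects of $\calC(Y)$, such that every object is equivalent to a finite sum of shifts of them. Let $L_i$ be $a_i$ with some boxes, and let $G_{ij}$ be the blob complex of $Y\times[0,1]$ with $L_i$ and $L_j$ at its two ends. We call $(L_i)$ a \emph{basis} if the following two conditions hold.
\begin{itemize}
\item Every term of $L_i$, other than $a_i$, is equivalent to a sum of shifts of earlier objects.
\item The matrix $\PP(G)$ is $1+N$, where the entries of $N$ lie in $t\BN[[t]]$.
\end{itemize}
The next lemma is a form of the filtration by dg quotients~\cite{Dr}. Orthogonal bases of projectors appear in~\cite{CH,HRW}. On a closed surface our bases will not be orthogonal.

\begin{lemma}
\label{lem.gauss}
Let $(L_i)$ be a basis, and let $\Phi,\Psi$ be modules whose values $\Phi_i=\Phi(L_i)$ and $\Psi_i=\Psi(L_i)$ are locally finite. Then
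\be
\label{eq.paths}
\PP\langle\Phi,\Psi\rangle\leq\sum_{r\geq0}\ \sum_{i_0,\dots,i_r}\PP(\Phi_{i_0})\,N_{i_0i_1}\cdots N_{i_{r-1}i_r}\,\PP(\Psi_{i_r}) .
\ee
If only finitely many paths $(i_0,\dots,i_r)$ contribute below any given degree, then $\langle\Phi,\Psi\rangle$ is locally finite and
\be
\label{eq.inverse}
I\langle\Phi,\Psi\rangle=\sum_{i,j}I(\Phi_i)\,\big(I(G)^{-1}\big)_{ij}\,I(\Psi_j),
\ee
where the inverse is expanded as a geometric series.
\end{lemma}

\begin{proof}
An object or a boxed curve will also stand for the module that it represents. Let $B_i(\Phi,\Psi)$ be the part of the bar complex that uses only $a_0,\dots,a_{i-1}$. Let $W_i(\Phi,\Psi)$ be the part of the sum~\eqref{eq.paths} over paths with all indices less than $i$. We prove $\PP(B_i)\leq W_i$ for all $\Phi$ and $\Psi$ by induction on $i$.

Cut a bar chain at each occurrence of $a_i$. This identifies $B_{i+1}/B_i$ with the bar complex of $\Phi'\otimes_A\Psi'$, where
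\[
\Phi'=\Cone\big(B_i(\Phi,a_i)\to\langle\Phi,a_i\rangle\big),\qquad
A=\Cone\big(B_i(a_i,a_i)\to\langle a_i,a_i\rangle\big),
\]
and $\Psi'$ is defined like $\Phi'$. These cones are acyclic when an argument $a_i$ is replaced by an earlier object. So their homology does not change when $a_i$ is replaced by $L_i$. By induction,
\[
\PP(\Phi')\leq\PP(\Phi_i)+W_i(\Phi,L_i),\qquad \PP(A)-1\leq N_{ii}+W_i(L_i,L_i),
\]
and similarly for $\Psi'$. The series $W_i(L_i,L_i)$ has only positive powers of $t$. Hence the homology of the algebra $A$ is spanned by its unit in degree $0$, and vanishes in negative degrees. The reduced bar complex now gives
\[
\PP(B_{i+1}/B_i)\leq\PP(\Phi')\sum_{r\geq0}(\PP(A)-1)^r\,\PP(\Psi')\leq W_{i+1}-W_i .
\]
The last inequality comes from cutting a path at each visit to $i$. This completes the induction, and~\eqref{eq.paths} follows by taking the union over $i$.

The same cones and bar complexes give equalities for Euler characteristics, and these are the steps of Gaussian elimination for $I(G)$. Under the finiteness hypothesis $\d(B_{i+1}/B_i)\to\infty$, and~\eqref{eq.inverse} follows.
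\end{proof}

\subsection{State sums}
\label{sub.states}

Let $L$ be a boxed curve in $\partial W$. Drill out of $W$ finitely many disjoint proper arcs (the \emph{edges}), whose ends miss $L$. Suppose that the rest is cut into balls by finitely many disjoint discs (the \emph{faces}). We assume that the faces miss the boxes, and meet the annulus around each edge in a nonempty set of spanning arcs. We call these spanning arcs \emph{windows}. An arc in the boundary of a face that runs alongside a box, crossing just the strands of that box, may also be declared a window.

A \emph{state} consists of a weight $c_e\in\BN$ for each edge $e$ and a crossingless matching in each face. The matching joins the points where the face meets $L$ or the $c_e$ core circles of the annuli. No arc may have both ends in one window. Filling in discs in the balls and across the edges turns a state into a surface $S\subset W$, bounded by the curve underlying $L$. For an ideal triangulation the states are the spinal surfaces of~\cite{FK}.

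\begin{proposition}
\label{prop.states}
{\rm(a)} There are series $p_S\in\BN[[t]]$ such that
\[
\PP(Z(W;L))\leq\sum_{\text{states }S}t^{-\chi(S)}p_S .
\]
In {\rm(b)} and {\rm(c)}, suppose that for every $d$ only finitely many states have $-\chi\leq d$.

{\rm(b)} Suppose that a unique state $S$ maximizes $\chi$, and that none of its discs in the balls passes twice through one box or along one side of a window. Then the coefficient of $t^{-\chi(S)}$ in $\PP(Z(W;L))$ is $1$.

{\rm(c)} Suppose that in every face the weights determine the matching. Then
\be
\label{eq.TV}
I(Z(W;L))=\sum_S\ \prod_{\text{balls }B}\langle B\rangle_S\prod_{\text{faces }D}\langle D\rangle_S^{-1}\prod_{\text{edges }e}(-1)^{c_e}[c_e+1].
\ee
Here $\langle B\rangle_S$ and $\langle D\rangle_S$ are the Kauffman brackets of the curves on $\partial B$ and on the double of $D$, with a Jones--Wenzl idempotent at each box and window.
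\end{proposition}

\begin{proof}
First suppose that there are no edges. By (P2) we may duplicate boxes so that every window has one on each side. We apply Lemma~\ref{lem.gauss} to the gluing of the balls to the thickened faces.

For a disc with $2n$ marked points, the crossingless matchings without boxes form a basis. Indeed, the morphisms from $m$ to $m'$ begin with a single generator in degree $|m-m'|$, which is $n$ minus the number of circles in $m\cup m'$. This is a metric on matchings. Replacing $m$ by $m'$ in a closed curve changes the number of circles by at most $|m-m'|$.

A path in~\eqref{eq.paths} starts with two matchings for each face, one on either side. By (P2) it contributes nothing if one of them has an arc with both ends in a window. Otherwise choose either of the two matchings in each face, and let $S$ be the resulting state. By Lemma~\ref{lem.ball} and the triangle inequality, the path has degree at least $-\chi(S)$. There are finitely many matchings, so (a) follows.

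In (b), a path of lowest degree must start with the matchings of $S$ on both sides of every face, and must have $r=0$. So the bound~\eqref{eq.paths} and the Euler characteristic~\eqref{eq.inverse} both have lowest coefficient $\pm1$.

In (c), Equation~\eqref{eq.inverse} assigns to a face $D$ with matching $m$ the diagonal entry at $m$ of the inverse Gram matrix. Inserting the idempotents changes $m$ by a combination of the other matchings, and makes it orthogonal to all of them. So this entry is $\langle D\rangle_S^{-1}$, up to the corner normalizations, which cancel.

Now allow edges. Then $W$ is obtained by attaching 2-handles along annuli. In an annulus, let $L_n$ consist of $n$ core circles passing through one box. Its other terms have fewer essential circles. The product of the annulus with an interval is cut into a ball by one face, which has two windows. By the case already treated, $G_{nm}$ is acyclic for $n\neq m$, while $\PP(G_{nn})\in1+t\BN[[t]]$ and $I(G_{nn})=1$. So the $L_n$ form a basis. The value of a 2-handle on $L_n$ begins with one generator in degree $-n$, and has Euler characteristic $(-1)^n[n+1]$. A second application of Lemma~\ref{lem.gauss} proves (a), (b) and (c).
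\end{proof}

For an ideal triangulation, \eqref{eq.TV} is the Turaev--Viro sum. This proves Proposition~\ref{prop.TV}.

For boxed curves $L,L'$ in $\Sigma$, write $G(L,L')$ for the blob complex of $\Sigma\times[0,1]$ with $L$ and $L'$ at its ends. Cut this product into prisms over a cell decomposition of $\Sigma$. When both curves are empty, the states are the unions of $n$ horizontal copies of $\Sigma$, and every bracket in~\eqref{eq.TV} is $(-1)^n[n+1]$. A handlebody, cut along meridian discs, has only the empty state. Therefore
\be
\label{eq.empty}
I(G(\emptyset,\emptyset))=\zeta_g(q),\qquad I(Z(H;\emptyset))=1 .
\ee

\subsection{Frames}
\label{sub.frames}

Let $K_\s$ be the closure of the union of the simple closed geodesics of a hyperbolic metric $\s$. Birman and Series~\cite{BS} showed that, for every $n$, the simple geodesics are covered by polynomially many strips whose width is exponentially small in $n$. So $K_\s$ is nowhere dense. If a geodesic arc has its endpoints outside $K_\s$, then simple closed geodesics cross it at angles bounded away from zero, and $K_\s$ is nowhere dense in it.

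Let $\Gamma$ be a graph of geodesic arcs, with vertices outside $K_\s$, that cuts $\Sigma$ into strictly convex polygons. There is $\rho>0$ such that a simple closed geodesic travels more than $2\rho$ between two crossings of $\Gamma$. Cover $\Gamma\cap K_\s$ by finitely many disjoint closed segments in the interiors of the edges, with endpoints outside $K_\s$. These segments are the \emph{windows}, and they can be taken arbitrarily short. For a multicurve $a$, let $L_a$ be its geodesic representative, with parallel circles pushed slightly apart and with a box at every window.

\begin{lemma}
\label{lem.shorter}
If the windows are short enough, then for every $a$ all terms of $L_a$ other than $a$ have smaller geodesic length than $a$.
\end{lemma}

\begin{proof}
Consider a window of length $s$, and continue each strand through it for a distance $\rho$ on both sides. Disjoint geodesics that come close are nearly parallel. So at either end the distances between neighbouring strands add up to at most $Cs$, with $C$ independent of $a$.

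Replace these strands by a diagram with $k\geq1$ caps at each end, ignoring its closed circles. Draw the caps across the ends. Draw each through strand by following the strand on which it starts, and moving sideways at the far end. This omits $2k$ segments of length $2\rho$. Each gap between neighbouring strands is crossed by at most $k$ caps at each end, and by at most $2k$ through strands. So the length grows by at most $4kCs-4k\rho$, which is negative for small $s$. Different windows involve disjoint parts of $a$.
\end{proof}

A \emph{frame} $F$ consists of $\s$, $\Gamma$ and windows as short as the lemma requires. We write $L^F_a$ for $L_a$, and list the multicurves in order of length. The mapping class group acts on frames, up to isotopy, and $hL_a^F=L_{ha}^{hF}$.

\subsection{Degree estimates for a product}
\label{sub.product}

The proof of the next proposition uses combinatorial area, as in the work of Casson and Lackenby~\cite{La}.

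\begin{proposition}
\label{prop.product}
For every frame $F$, the boxed curves $L_a^F$ form a basis of $\calC(\Sigma)$. For any two frames $F,F'$ there is $\e>0$ such that, for all multicurves $a,b$, the complex $G(L_a^F,L_b^{F'})$ is locally finite and
\be
\label{eq.product}
\d\big(G(L_a^F,L_b^{F'})\big)\geq\e\,d_\s(a,b),
\ee
where $\s$ is the metric of $F$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that the frames have the same metric and that $\Gamma\subset\Gamma'$ as sets. Take as edges the vertical arcs over the vertices of $\Gamma$, and as faces the rectangles over its edges. The positive constants in this step depend only on the two frames.

Let $S$ be a state, and let $Q$ be one of its discs, in the prism over a polygon $\Delta$. Project $\partial Q$ to $\Delta$ and straighten the arcs that lie in faces. The result is a closed geodesic polygon. Its sides are \emph{chords}, which are arcs of the geodesics $a$ and $b$ crossing $\Delta$, and \emph{slides}, which are segments of sides of $\Delta$. A slide of length zero is given a direction, the same for the two discs that share it. If the polygon has angles $\alpha_1,\dots,\alpha_m\in[0,\pi]$, put
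\[
\kappa(Q)=\sum_j(\pi-\alpha_j)-2\pi .
\]
The angles add up to $2\pi$ where $S$ meets an edge, and to $\pi$ where $\partial S$ meets a face. So $\sum_Q\kappa(Q)=-2\pi\chi(S)$. Cone the polygon to one of its vertices and use the triangle inequality for angles. This shows that
\be
\label{eq.area}
\kappa(Q)\geq\text{the area of the triangle spanned by any vertex and any side.}
\ee
Degenerate cases follow by continuity. In particular $\kappa(Q)\geq0$.

Call $Q$ \emph{vertical} if it has four sides, among them a chord of $a$ and a chord of $b$. We claim that $\kappa(Q)\geq cm$ for every other disc. All the angles are bounded away from $0$ and $\pi$. This proves the claim for large $m$, so it is enough to bound $\kappa(Q)$ below by a positive constant. There are three cases.
\begin{itemize}
\item Suppose that $Q$ meets an edge. Then two slides meet at a vertex of $\Delta$. Each runs to another vertex or to a point of $K_\s$, so their lengths are bounded below. Apply~\eqref{eq.area}.
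\item Suppose that a slide joins two points of $a$, or two points of $b$. They lie in different windows, so the length of the slide is bounded below. So is the length of the adjacent chord. Apply~\eqref{eq.area}.
\item Otherwise the chords alternate between $a$ and $b$, and there are at least four. If $\kappa(Q)$ were small, then by~\eqref{eq.area} every vertex would be close to the geodesic through the first chord, hence close to an end of that chord. All the chords would be close to the first, and the polygon would turn by nearly $\pi$ at each slide. This gives $\kappa(Q)>\pi$, a contradiction.
\end{itemize}
This proves the claim. Thus the total number $m(S)$ of sides of nonvertical discs satisfies
\be
\label{eq.mS}
m(S)\leq-C\chi(S).
\ee
This bounds the weights on the edges. So there are finitely many states with a given Euler characteristic, and local finiteness follows from Proposition~\ref{prop.states}(a).

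Now let $y$ be a simple closed geodesic. It crosses $\Gamma$ at most $\ell_\s(y)/2\rho$ times. On each edge of $\Gamma$, the arcs of $S$ that run from $a$ to $b$ match some points of $a$ with some points of $b$, preserving their order. Move each crossing point of $y$ along its edge, so that its position among the matched points of $b$ is its old position among those of $a$. Join the new points by straight arcs. A new arc crosses the $b$-chord of a vertical disc exactly when the old arc crossed its $a$-chord. It also crosses at most $m(S)$ other chords of $b$. Hence
\[
i(b,y)\leq i(a,y)+m(S)\,\ell_\s(y)/2\rho .
\]
The same holds with $a$ and $b$ exchanged, and weighted curves are dense in $\ML(\Sigma)$. So $d_\s(a,b)\leq m(S)/2\rho$. Now~\eqref{eq.product} follows from~\eqref{eq.mS} and Proposition~\ref{prop.states}(a).

\emph{Step 2.} Take $F'=F$. For $a\neq b$, Step 1 gives $\d(G(L_a,L_b))\geq1$. For $a=b$, the only state with $\chi=0$ is $a\times[0,1]$, and Proposition~\ref{prop.states}(b) applies to it. Together with Lemma~\ref{lem.shorter}, this shows that $(L_a^F)$ is a basis.

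\emph{Step 3.} Suppose that the statement holds for $(F,F')$ and $(F',F'')$. Apply Lemma~\ref{lem.gauss} with the basis of $F'$. Each step of a path between its two end factors has degree at least $1$, and at least a fixed multiple of the distance moved. So finitely many paths contribute below any degree, and the triangle inequality gives the statement for $(F,F'')$. It remains to connect any two frames.

Use intermediate frames whose windows are very short. Such a frame survives any small perturbation of its vertices or of its metric, because $K_\s$ varies upper semicontinuously. The boxed curves $L_a$ change only by isotopy under the perturbation. Teichm\"uller space is connected, so we may assume that the two frames have the same metric. Let $\Gamma_1$ be a graph in general position with respect to both $\Gamma$ and $\Gamma'$. After a perturbation, its crossings with them avoid $K_\s$. Then Step 1 applies to consecutive frames on the graphs
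\[
\Gamma\subset\Gamma\cup\Gamma_1\supset\Gamma_1\subset\Gamma_1\cup\Gamma'\supset\Gamma' .\qedhere
\]
\end{proof}

We also need an estimate that is uniform over the mapping class group.

\begin{proposition}
\label{prop.uniform}
For every frame $F$ there is $\e_0>0$ with the following property. For all $h,f\in\Mod(\Sigma)$ and all multicurves $a,b$, with $y=fy_0$,
\be
\label{eq.uniform}
\d\big(G(L_a^{hF},L_b^{fF})\big)\geq\e_0\,\frac{|i(a,y)-i(b,y)|}{\ell_{h\s}(y)} .
\ee
\end{proposition}

\begin{proof}
By equivariance we may take $h=1$. We first find a finite set $R\subset\Mod(\Sigma)$ and a constant $C$, independent of $f$, and a path $1=f_0,\dots,f_r=f$ with
\[
f_j^{-1}f_{j+1}\in R,\qquad \ell_{f_j\s}(y)\leq C\,\ell_\s(y).
\]

Fix a one-vertex triangulation of $\Sigma$, and regard its vertex as a puncture. The curve $y$ has a representative that crosses it at most $C\ell_\s(y)$ times. By~\cite[Lem.~2.2]{Be}, a sequence of flips decreases the number of crossings until it is below a constant that depends only on $g$.

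There are finitely many triangulations up to homeomorphism. So the $j$-th triangulation of the sequence is the image of one of finitely many models under a mapping class $f_j$, with $f_0=1$ and with $f_j^{-1}f_{j+1}$ in a fixed finite set. The length $\ell_{f_j\s}(y)$ is at most a constant times the number of crossings with the $j$-th triangulation. At the end of the sequence, $f_j^{-1}y$ lies in a fixed finite set of curves. One more step from a finite set makes it equal to $y_0$. Then $f_j^{-1}f$ lies in the stabilizer of $y_0$. This group is finitely generated, and we finish the path by steps in its generators.

Let $\e$ be a constant that works in Proposition~\ref{prop.product} for all the pairs $(F,sF)$ with $s\in R\cup\{1\}$. Apply Lemma~\ref{lem.gauss} successively with the bases of the frames $f_jF$. Every step of a path, say from $a'$ to $a''$, has degree at least $\e|i(a',y)-i(a'',y)|/(C\ell_\s(y))$. Summing over the steps gives~\eqref{eq.uniform}.
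\end{proof}

We always take $\e_0$ so small that it also works in~\eqref{eq.product} for the pair $(F,F)$. It then works for each pair $(hF,hF)$.

\subsection{Degree estimates for a handlebody}
\label{sub.handlebody}

Each complex $Z(H;L_a^F)$ is locally finite, by Proposition~\ref{prop.states}(a). Its degree can be negative, because $a$ may contain meridians. The next proposition controls this loss.

\begin{proposition}
\label{prop.handlebody}
Let $\lambda$ be recurrent and in the Masur domain. Let $F$ be a frame whose windows are short enough in terms of $\s$, $\Gamma$ and $\lambda$. For every $\e>0$ there are $h\in\Mod(\Sigma)$ and $\e_1>0$ such that, for all multicurves $a$,
\be
\label{eq.handlebody}
\d\big(Z(H;L_a^{hF})\big)+\e\,\frac{i(a,\lambda)}{\ell_{h\s}(\lambda)}\geq\e_1\|a\|_{h\s} .
\ee
\end{proposition}

\begin{proof}
\emph{Step 1: the negative part.} For a closed curve $b\subset\Sigma$, let $\nu(b)$ be the number of its components that bound discs in $H$. Cut $H$ into a ball along meridian discs. A state has no closed components, so its Euler characteristic is at most $\nu(b)$. Hence $\d(Z(H;b))\geq-\nu(b)$.

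A saddle increases $\nu$ by at most $1$, since a band sum of two curves that bound discs also bounds a disc, by Dehn's lemma. So (P1) gives $\d(Z(H;L_a^{hF}))\geq-\nu(a)$. Since $\lambda$ is in the Masur domain, $\nu(a)\leq C\,i(a,\lambda)$. Let $h_k$ and $\lambda^*$ be as in the definition of recurrence. By~\eqref{eq.rec}, for $h=h_k$ with $k$ large,
\be
\label{eq.neg}
\d\big(Z(H;L_a^{hF})\big)\geq-\frac\e2\,\frac{i(a,\lambda)}{\ell_{h\s}(\lambda)} .
\ee

\emph{Step 2: the discs.} Among systems of $g$ disjoint discs that cut $H$ into a ball, choose one whose boundary $E$ minimizes $i(E,\lambda)$. A minimum exists because $\lambda$ is in the Masur domain. A \emph{wave} is an arc in $\Sigma\setminus E$ that returns to the side of the disc from which it starts.

The lamination $\lambda$ has no waves. Otherwise, surgery along a wave would give two meridians whose intersection numbers with $\lambda$ are positive and add up to at most that of the old disc. One of them could replace the old disc, contradicting minimality.

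In the projectivized tangent bundle of $\s$, consider the union of the geodesics that do not cross $\lambda$, and the union of those that do not cross $\lambda^*$. These sets are compact. They are disjoint, because a geodesic that does not cross $\lambda$ accumulates on all of $\lambda$. Let $4\theta$ be their distance, and take the windows of $F$ much shorter than $\theta$ and $\theta\rho$. For large $k$, every geodesic that does not cross $h_k^{-1}\lambda$ is $\theta$-close to the first set. By~\eqref{eq.rec}, the geodesic $h_k^{-1}E$ is $\theta$-close to the second.

Fix such a $k$, large enough for~\eqref{eq.neg}, and put $h=h_k$. From now on we use the metric $h\s$ and the frame $hF$, and we take $E$ to be geodesic.

\emph{Step 3: the states.} Suppose that~\eqref{eq.handlebody} fails for every $\e_1$. By~\eqref{eq.neg} there are multicurves $a_j$ with $i(a_j,\lambda)=o(\|a_j\|)$ and
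\[
\d(Z(H;L_{a_j}))\leq\|a_j\|/j .
\]
Then $a_j\to\lambda$. After passing to a subsequence, the geodesics $a_j$ converge in the Hausdorff topology to a lamination $\Lambda$, none of whose leaves crosses $\lambda$.

Suppose that $E$ meets a window that $\Lambda$ crosses. By the choice of $\theta$, this arc of $E$ cuts across all the strands through the window, within a distance $\rho$. Slide the box along its strands until it lies next to that arc. After these moves no box meets $E$.

The boxes cut $\Lambda$, and all $a_j$ with $j$ large, into finitely many bands of parallel arcs. By (P2) we may add a box wherever a band crosses $E$, without changing the homology. Choose a thin train track neighbourhood $\tau$ of $\Lambda$ that follows the bands and meets $E$ in ties. It carries $a_j$ for large $j$, and its complementary regions are polygons with at least three cusps.

By Proposition~\ref{prop.states}(a) there are states $S_j$ bounded by $a_j$, with $-\chi(S_j)\leq\|a_j\|/j$, such that no arc of $S_j$ in a face has both ends in one tie of $\tau$.

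\emph{Step 4: the limit.} A state with this last property is described by a vector $v$. Its entries are the weights of the boundary on $\tau$ and the numbers of arcs joining each pair of ties. These vectors are the integer points of finitely many rational polyhedral cones.

Let $n(v)$ be the number of points of the boundary on $E$. This is also the number of arcs into which $E$ cuts the boundary. Let $w(v)$ of these arcs be waves. On the boundary of the ball, these arcs alternate with arcs of the matchings to form circles. Let $n'(v)$ be the number of them that lie on circles containing three or more. A circle that contains only one contains a wave. Therefore
\be
\label{eq.count}
-\chi=\frac n2-\#\{\text{circles}\}\geq\frac n2-w-\frac{n-n'}2-\frac{n'}3=\frac{n'}6-w .
\ee

Regard the points on $E$ as unit intervals. Moving two arcs forward along a circle is then a piecewise isometry with boundedly many pieces. The endpoints and displacements of the pieces are piecewise linear functions of $v$ with integer coefficients. A piece with a fixed point is fixed pointwise, because the sphere is orientable. The number $n'$ counts the arcs that are not fixed.

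Subdivide the cones according to the combinatorial type of this map and the vanishing of its displacements. After passing to a subsequence, the vectors $v_j$ of $S_j$ all lie in the relative interior of one rational cone, on which $w$ and $n'$ agree with nonnegative linear functions. On the closure of the cone, these linear functions are upper bounds for $w$ and $n'$.

Since $i(E,\lambda)>0$, the number $n(v_j)$ is comparable to $\|a_j\|$. Since $\lambda$ has no waves, $w(v_j)=o(n(v_j))$. By~\eqref{eq.count}, also $n'(v_j)=o(n(v_j))$. So a limit of $v_j/n(v_j)$ lies in the rational face on which both linear functions vanish, and its boundary is a multiple of $\lambda$.

Take an integer point of that face that is projectively close to the limit, and double it. We obtain a state $S$ all of whose discs are rectangles. So $S$ is a union of annuli, and it meets the faces in spanning arcs. Moreover, $\partial S$ is so close to $\lambda$ that it lies in the Masur domain.

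An outermost arc of $S$ in a face cuts off a disc, which meets $\Sigma$ in an arc $\beta\subset E$. Boundary compression along this disc turns an annulus of $S$ into a disc whose boundary can be made disjoint from $\partial S$. This boundary is not a meridian, because $\partial S$ is in the Masur domain. So it is trivial in $\Sigma$, and $\beta$ spans an annulus in $\Sigma$ between two components of $\partial S$.

That annulus contains no complementary region of $\tau$, since these regions have negative index. So $\beta$ lies in a tie of $\tau$. This contradicts the defining property of our states.
\end{proof}

\subsection{Stabilization of the pairing}
\label{sub.stab}

The next proposition says that the two sides of a complicated gluing interact only through the empty curve.

\begin{proposition}
\label{prop.stab}
Suppose that $f_ny_0\to\lambda$ with $\lambda$ recurrent. Let $L$ and $L'$ be basis elements of frames in the orbit of one frame $F$. Then, coefficientwise,
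\[
\lim_{n\to\infty}I\big(G(L,f_nL')\big)=\frac{I(G(L,\emptyset))\,I(G(\emptyset,L'))}{\zeta_g(q)} .
\]
\end{proposition}

\begin{proof}
Fix $L'$, and note that $I(G(\emptyset,f_nL'))$ does not depend on $n$. For $h\in\Mod(\Sigma)$ and a multicurve $a$, put
\[
R_n(h,a)=I\big(G(L_a^{hF},f_nL')\big)-I\big(G(L_a^{hF},\emptyset)\big)\,I\big(G(\emptyset,L')\big)/\zeta_g .
\]
These series have $\d\geq0$, and $R_n(h,\emptyset)=0$ by~\eqref{eq.empty}. Let $m$ be the minimum over $h$ and $a$ of $\liminf_n\d(R_n(h,a))$. We must show that $m=\infty$. Suppose instead that $m$ is finite and is attained at $(h,a)$. Then $a\neq\emptyset$, so $i(a,\lambda)>0$.

By~\eqref{eq.rec} we can choose $h'$ with $\e_0\,i(a,\lambda)/\ell_{h'\s}(\lambda)>m+1$. Lemma~\ref{lem.gauss}, with the basis of $h'F$, gives
\be
\label{eq.change}
R_n(h,a)=\sum_b c_b\,R_n(h',b).
\ee
The coefficients $c_b$ do not depend on $n$, and Proposition~\ref{prop.product} gives $\d(c_b)\geq\e\,d_\s(a,b)$ for some $\e>0$. So $\d(c_b)\geq1$ for $b\neq a$, and $\d(c_b)>m$ for all but finitely many $b$. Hence the terms with $b\neq a$ have degree greater than $m$ when $n$ is large.

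It remains to treat $b=a$. Write $L'=L_{a'}^{fF}$ and $y_n=f_nfy_0$. Then $y_n\to\lambda$ and $\ell_{h'\s}(y_n)\to\infty$, while $i(f_na',y_n)$ is constant. By Proposition~\ref{prop.uniform},
\[
\liminf_n\d\big(G(L_a^{h'F},f_nL')\big)\geq\e_0\,\frac{i(a,\lambda)}{\ell_{h'\s}(\lambda)}>m+1 .
\]
By~\eqref{eq.product}, the same bound holds for $\d(G(L_a^{h'F},\emptyset))$. So every term of~\eqref{eq.change} has degree greater than $m$ for large $n$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
\label{sub.main}

Choose a frame $F$ whose windows are short enough for both $\lambda$ and $\mu$. Let $\e_0$ be as in Proposition~\ref{prop.uniform}. Apply Proposition~\ref{prop.handlebody} with $\e=\e_0/4$ to $\lambda$ and to $\mu$. We obtain frames $F_1=h_1F$ and $F_2=h_2F$, and a common constant $\e_1$.

Let $d_1,d_2$ and $\|\cdot\|_1,\|\cdot\|_2$ be the distances and norms of these frames, and let $G^1,G^2$ be their Gram matrices, with $\PP(G^k)=1+N^k$. Put
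\[
\Phi^k_a=Z(H;L_a^{F_k}),\qquad T^n_{ab}=G(L_a^{F_1},f_nL_b^{F_2}),
\]
\[
u_1(a)=\frac{i(a,\lambda)}{\ell_{h_1\s}(\lambda)},\qquad u_2(b)=\frac{i(b,\mu)}{\ell_{h_2\s}(\mu)} .
\]
The function $u_k$ is $1$-Lipschitz for $d_k$. Two applications of Lemma~\ref{lem.gauss} bound $\PP(Z(M_{f_n}))$ by the sum, over all paths $(a_0,\dots,a_r,b_s,\dots,b_0)$, of
\be
\label{eq.path}
\PP(\Phi^1_{a_0})\,N^1_{a_0a_1}\cdots N^1_{a_{r-1}a_r}\,\PP(T^n_{a_rb_s})\,N^2_{b_sb_{s-1}}\cdots N^2_{b_1b_0}\,\PP(\Phi^2_{b_0}) .
\ee

We estimate the middle factor first. Apply Proposition~\ref{prop.uniform} with $y=f_nh_2y_0$. This curve tends to $\lambda$ and its $h_1\s$-length tends to infinity, while $i(f_nb,y)\leq\ell_\s(y_0)\|b\|_2$. Hence
\[
\d(T^n_{ab})\geq\e_0u_1(a)-\eta_n\big(\|a\|_1+\|b\|_2\big),
\]
where $\eta_n\to0$ does not depend on $a$ or $b$. Exchanging the two handlebodies gives the same bound with $u_2(b)$ in place of $u_1(a)$. In particular,
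\be
\label{eq.middle}
\d(T^n_{ab})\geq\frac{\e_0}4\big(u_1(a)+u_2(b)\big)-\eta_n\big(\|a\|_1+\|b\|_2\big).
\ee

Next let $J=\sum_i\d(N^1_{a_ia_{i+1}})$. By Proposition~\ref{prop.product}, we have $J\geq r$ and $J\geq\e_0\sum_id_1(a_i,a_{i+1})$. Thus $\e_0u_1(a_r)\geq\e_0u_1(a_0)-J$, and~\eqref{eq.handlebody} gives
\be
\label{eq.half}
\d(\Phi^1_{a_0})+J+\frac{\e_0}4u_1(a_r)\geq\e_1\|a_0\|_1+\frac34J\geq\e_2\big(r+\max_i\|a_i\|_1\big)
\ee
for a constant $\e_2>0$. The same holds on the other side. Once $\eta_n<\e_2/2$, the degree of~\eqref{eq.path} is therefore at least
\[
\frac{\e_2}2\big(r+s+\max_i\|a_i\|_1+\max_j\|b_j\|_2\big).
\]
So only finitely many paths contribute below any given degree, uniformly in $n$, and none has negative degree. The same estimates show that the inner sum, for fixed $a_r$, converges. Hence the FKB invariant of $M_{f_n}$ exists, lies in $\BZ[[q^{1/2}]]$, and is given by the convergent matrix product
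\be
\label{eq.formula}
I_{M_{f_n}}(q)=I(\Phi^1)\;I(G^1)^{-1}\;I(T^n)\;I(G^2)^{-1}\;I(\Phi^2).
\ee

The convergence is uniform in $n$, so we may pass to the limit in each entry of $I(T^n)$. By Proposition~\ref{prop.stab},
\[
\lim_nI_{M_{f_n}}=\frac1{\zeta_g}\prod_{k=1}^2\ \sum_{a,a'}I(\Phi^k_a)\,\big(I(G^k)^{-1}\big)_{aa'}\,I(G^k_{a'\emptyset}) .
\]
Each double sum converges absolutely by~\eqref{eq.half}, because $\d(G^k_{a'\emptyset})\geq\e_0u_k(a')$. It therefore equals $I(\Phi^k_\emptyset)$, which is $1$ by~\eqref{eq.empty}. This proves the theorem.
\qed

\subsection{Proof of Theorem~\ref{thm.random}}
\label{sub.random}

Let $\Omega\subset\PML(\Sigma)$ be the set of recurrent laminations in the Masur domain. Kaimanovich and Masur~\cite{KM} proved that a random walk converges almost surely to a uniquely ergodic lamination $\lambda$, whose law $\omega$ has no atoms. In particular $w_ny_0\to\lambda$. Maher~\cite{Mah} proved that the limit set of the meridians has $\omega$-measure zero. A uniquely ergodic lamination outside that set lies in the Masur domain.

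To see that $\lambda$ is almost surely recurrent, extend the walk to negative times, and let $\lambda^*$ be its backward limit. It is independent of $\lambda$, so the two are almost surely distinct. The $k$-th power of the shift preserves the measure on paths, and replaces $(\lambda,\lambda^*)$ by $(w_k^{-1}\lambda,w_k^{-1}\lambda^*)$. By Poincar\'e recurrence, a subsequence of these pairs converges to $(\lambda,\lambda^*)$. Also $\ell_\s(w_k^{-1}\lambda^*)\geq c\,i(\lambda^*,w_ky_0)\to\infty$. Thus $\omega(\Omega)=1$.

Fix $d$. Let $X\subset\PML(\Sigma)^2$ be the closure of the set of pairs $(fy_0,f^{-1}y_0)$ for which $I_{M_f}$ does not exist or is not congruent to $1/\zeta_g$ modulo $q^d$. By Theorem~\ref{thm.main}, $X$ is disjoint from $\Omega\times\Omega$. The elements $w_n$ and $w_n^{-1}$ have the same law. So every weak limit of the laws of $(w_ny_0,w_n^{-1}y_0)$ has both marginals equal to $\omega$, and gives $X$ measure zero. Since $X$ is closed, the probability that this pair lies in $X$ tends to $0$.
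\qed

\subsection{Proof of Theorem~\ref{thm.bundle}}
\label{sub.bundle}

Let $f$ be pseudo-Anosov, and fix a frame $F$. The mapping torus is the union of two products along $\Sigma\sqcup\Sigma$. The pairs $(L_a^F,L_b^F)$, listed by total length, form a basis for this surface. The values of the two modules on them are $G(L_a^F,L_b^F)$ and $G(L_a^F,fL_b^F)$.

Consider a path $(a_i,b_i)_{0\leq i\leq r}$ in~\eqref{eq.paths} of degree at most $d$. Then $r\leq d$. By Proposition~\ref{prop.product}, the multicurves $a_i$, $b_i$ and $fb_r$ all lie within distance $Cd$ of one another. A pseudo-Anosov map fixes no nonzero measured lamination. By homogeneity and the compactness of $\PML(\Sigma)$, it follows that $d_\s(b,fb)\geq c\|b\|_\s$ for some $c>0$ and all $b$. So $\|b_r\|_\s\leq Cd/c$, and there are finitely many such paths. The theorem follows from Lemma~\ref{lem.gauss}.
\qed

\begin{thebibliography}{DGG}

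\bibitem[Ag]{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013).

\bibitem[AF]{AF} M. Asaeda and C. Frohman, \emph{A note on the Bar-Natan skein module}, Internat. J. Math. \textbf{18} (2007).

\bibitem[BN]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005).

\bibitem[Be]{Be} M. Bell, \emph{Simplifying triangulations}, arXiv:1604.04314.

\bibitem[BS]{BS} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985).

\bibitem[BFK]{BFK} D. Bullock, C. Frohman and J. Kania-Bartoszynska, \emph{The Yang--Mills measure in the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem[CHR]{CHR} D. Celoria, C. Hodgson and J. H. Rubinstein, \emph{The 3D index and Dehn filling}, arXiv:2509.09886.

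\bibitem[CH]{CH} B. Cooper and M. Hogancamp, \emph{An exceptional collection for Khovanov homology}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[CK]{CK} B. Cooper and V. Krushkal, \emph{Categorification of the Jones--Wenzl projectors}, Quantum Topol. \textbf{3} (2012).

\bibitem[DGG]{DGG} T. Dimofte, D. Gaiotto and S. Gukov, \emph{3-manifolds and 3d indices}, Adv. Theor. Math. Phys. \textbf{17} (2013).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004).

\bibitem[DT]{DT} N. Dunfield and W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006).

\bibitem[DW]{DW} N. Dunfield and H. Wong, \emph{Quantum invariants of random 3-manifolds}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[FK]{FK} C. Frohman and J. Kania-Bartoszynska, \emph{The quantum content of the normal surfaces in a three-manifold}, J. Knot Theory Ramifications \textbf{17} (2008).

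\bibitem[GY]{GY} D. Gang and K. Yonekura, \emph{Symmetry enhancement and closing of knots in 3d/3d correspondence}, arXiv:1803.04009.

\bibitem[GV]{GV} S. Garoufalidis and R. van der Veen, \emph{The FKB invariant is the 3d index}, arXiv:2003.00283.

\bibitem[He]{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001).

\bibitem[HRW]{HRW} M. Hogancamp, D. Rose and P. Wedrich, \emph{Bordered invariants from Khovanov homology}, arXiv:2404.06301.

\bibitem[KM]{KM} V. Kaimanovich and H. Masur, \emph{The Poisson boundary of the mapping class group}, Invent. Math. \textbf{125} (1996).

\bibitem[La]{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000).

\bibitem[Mah]{Mah} J. Maher, \emph{Random Heegaard splittings}, J. Topol. \textbf{3} (2010).

\bibitem[Mas]{Mas} H. Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems \textbf{6} (1986).

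\bibitem[MW]{MW} S. Morrison and K. Walker, \emph{Blob homology}, Geom. Topol. \textbf{16} (2012).

\bibitem[PH]{PH} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton Univ. Press, 1992.

\bibitem[Ro]{Ro} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. \textbf{225} (2014).

\bibitem[ST]{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006).

\bibitem[TV]{TV} V. Turaev and O. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology \textbf{31} (1992).

\end{thebibliography}
\end{document}
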